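\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{cite}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\nxt}{v_{\mathrm{next}}}
\newcommand{\dwn}{v_{\mathrm{down}}}

\title{An FPTAS for Counting Read-Twice CNF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CNF formula is read-twice if no variable occurs in it more than twice. We give a deterministic fully polynomial-time approximation scheme (FPTAS) for counting the satisfying assignments of any read-twice formula, answering a question of Lin, Liu and Lu. Such schemes were known for the monotone case, which is counting edge covers, and for sink-free orientations of graphs of minimum degree at least three. Our algorithm also handles weights: a literal that occurs twice may have any probability above a fixed positive constant, and there is no other restriction. These formulas need not have correlation decay with distance. We instead truncate the computation tree according to a flow, and show that the error is small once the flow is spread thinly over the boundary.
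\end{abstract}

\section{Introduction}

A CNF formula is \emph{read-twice} (Rtw-CNF) if each variable occurs in it at most twice, with arbitrary signs. Satisfiability of such a formula can be decided in linear time, but counting its solutions is \#P-complete. Bubley and Dyer~\cite{BD97} gave a fully polynomial-time randomized approximation scheme (FPRAS) for the counting problem in 1997. We study its deterministic counterpart. An FPTAS is a deterministic algorithm which, given an instance and $\epsilon\in(0,1)$, computes the count within a factor $1\pm\epsilon$ in time polynomial in the input size and $1/\epsilon$. Our main result is an FPTAS for all read-twice formulas. With $n$ clauses and $m$ variables it uses $O(n^2m^4/\epsilon)$ arithmetic operations, whatever the widths of the clauses. Two occurrences is the limit unless $\mathrm{P}=\mathrm{NP}$, since with three even satisfiability is NP-complete~\cite{Tov84}.

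A read-twice formula can be drawn as a graph, with the clauses as vertices and the variables as edges. If every variable occurs twice with the same sign, the solutions are the edge covers of this graph. Lin, Liu and Lu~\cite{LLL14} gave an FPTAS for that case. They asked whether there is one for Rtw-CNF, and noted that this was open even for clauses of width three. Their result was later extended to edge covers with any fixed positive edge weight by Liu, Lu and Zhang~\cite{LLZ14}, and to monotone formulas with up to five occurrences per variable by Liu and Lu~\cite{LL15}. At the other extreme, if every variable occurs once with each sign, the solutions are the sink-free orientations of the graph. Anand, Freifeld, Guo, Wang and Wang~\cite{AFGWW25} derandomized a local sampler to count these in time $O(n^{73}\epsilon^{-72}\log(n/\epsilon))$ when the minimum degree is at least three, and they raised the question for general read-twice formulas again. Our algorithm removes the degree assumption and allows both kinds of variables in one formula. For edge covers it needs only $O(m+n^2\epsilon^{-1}\log^2(2n/\epsilon))$ operations, compared with $O(mn^2(m/\epsilon)^{\log_2 6})$ in~\cite{LLL14}.

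We prove the result in a weighted form. Let the variables be independent with given biases, and suppose that every literal which occurs twice is true with probability at least a constant $c\in(0,\frac12]$. Theorem~\ref{thm:main} approximates the probability that the formula is satisfied using
\[
O_c\bigl(nm^4(n/\epsilon)^{1/\gamma}\bigr)\ \text{operations},\qquad\text{where } \gamma=\frac{\ln(1-c)}{\ln c}.
\]
This covers every fixed choice of weights. The biases of variables that occur once, or once with each sign, are unrestricted and may be exponentially close to $0$ or $1$. We do not remove the dependence of the exponent on $c$. An FPTAS with no lower bound $c$ at all would give an FPTAS for counting perfect matchings in general graphs (Section~\ref{sec:open}).

Our starting point is the correlation decay method of Weitz~\cite{Wei06} and of Bandyopadhyay and Gamarnik~\cite{BG08}. One expresses a marginal probability by a recursion, and cuts off the resulting computation tree at logarithmic depth. Large degrees can sometimes be handled by charging extra depth for them, an idea of Li, Lu and Yin~\cite{LLY12} that is used in~\cite{LLL14}. Recently Yin and Zhang~\cite{YZ26} removed degree bounds for several spin systems by compressing the recursion, assuming a fixed slack in a uniqueness condition. The difficulty with Rtw-CNF is that there is no slack. In the chain of implications $x_1\to x_2\to\cdots\to x_k$, setting $x_1$ to true forces the middle variable to be true, and setting $x_k$ to false forces it to be false, however large $k$ is. A general formula has such chains of many lengths, joined at branching clauses.

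We keep the recursion of~\cite{LLL14}, adding signs and weights, and change the way it is truncated. The error due to a boundary node of the tree is bounded in terms of two quantities, in analogy with current and voltage in an electrical network~\cite{DS84}. The first is a flow, which the algorithm can compute from its own estimates. The second is the true probability of the partial assignment that leads to the node. Our key observation is that, if every clause is processed in cyclic order from the literal through which it was entered, then these probabilities sum to at most $2m$ over the whole tree, although the tree may be exponentially large. So it suffices to keep expanding the boundary nodes that carry a large flow. The same observation shows that this process stops after polynomially many steps.

\section{Preliminaries}

Throughout, the input formula is read-twice and has $n$ clauses and $m$ variables. After trivial simplifications, no input clause is empty or contains a variable twice, so $n\le 2m$. We fix a cyclic order on the literals of each clause. This order is inherited when literals are deleted.

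\begin{definition}
A variable is {\bf dangling} in a formula if it occurs exactly once, {\bf pure} if it occurs twice with the same sign, and {\bf mixed} if it occurs once with each sign.
\end{definition}

The variables are independent, and a literal $\ell$ is true with a given rational probability $p(\ell)=1-p(\neg\ell)\in(0,1)$. Let $Z(F)$ be the probability that a formula $F$ is satisfied. When $p\equiv\frac12$, the number of solutions is $2^mZ(F)$. We fix a rational $c\in(0,\frac12]$ and assume that
\begin{equation}\label{eq:c}
p(\ell)\ge c\quad\text{for every literal $\ell$ that occurs twice.}
\end{equation}
This condition concerns only pure variables, and it is preserved when clauses or literals are deleted. Define $\gamma\in(0,1]$ by $c^\gamma=1-c$. In the unweighted case $c=\frac12$ and $\gamma=1$.

For a satisfiable formula $H$, let $\Prob_H$ be the product distribution conditioned on $H$ being satisfied. We write $H-D$ for $H$ without the clause $D$. We write $H|\ell$ for the result of setting $\ell$ to true, which removes the clauses containing $\ell$ and deletes $\neg\ell$ from the others.

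\begin{definition}
An {\bf instance} $(H,C)$ consists of a satisfiable formula $H$ and a further clause $C$, given as an ordered list of literals, such that $H\wedge C$ is read-twice. Its marginal probability is
\[
S(H,C)\triangleq\Prob_H(C\text{ is satisfied})=\frac{Z(H\wedge C)}{Z(H)}.
\]
The instance is {\bf live} if $S(H,C)>0$. The first literal of $C$ is its {\bf head}.
\end{definition}

We will use the following standard fact.

\begin{proposition}\label{prop:sat}
Satisfiability of a read-twice formula can be decided in linear time.
\end{proposition}
\begin{proof}
Form the multigraph whose vertices are the clauses and whose edges are the mixed variables. Assigning a mixed variable amounts to orienting its edge away from the clause that it satisfies. Set all literals of pure and dangling variables to true. If a component now contains a satisfied clause, orient a spanning tree towards that clause. If it contains a cycle, orient the cycle cyclically and a spanning forest towards the cycle. In both cases all its clauses are satisfied. Any other component has $k$ clauses and only $k-1$ variables, each satisfying just one clause, so it is unsatisfiable.
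\end{proof}

\section{The Computation Tree Recursion}

Let $(H,C)$ be a live instance with $C=\ell\vee C'$, where $\ell$ is the head. Let $x$ be the variable of $\ell$, and put
\[
\mu\triangleq\frac{p(\ell)}{p(\neg\ell)},\qquad t\triangleq\Prob_H(\ell\text{ is true}).
\]
If $t=1$ then $S(H,C)=1$. Otherwise $H|\neg\ell$ is satisfiable, and conditioning on $x$ gives
\[
S(H,C)=t+(1-t)\,S(H|\neg\ell,\,C').
\]
We compute $t$ according to the type of $x$ in $H\wedge C$.

\subsection{$x$ is dangling}

Here $x$ does not occur in $H$, so $t=p(\ell)$.

\subsection{$x$ is mixed or pure}

Now $x$ occurs in exactly one clause $D$ of $H$, as a literal $\ell^*$. Let $D'$ list the other literals of $D$ \emph{in cyclic order, starting just after $\ell^*$}.

\begin{lemma}\label{lem:rec}
Let $\sigma=S(H-D,D')$. Then $t=\mu\sigma/(1+\mu\sigma)$ if $x$ is mixed, and $t=\mu/(\mu+\sigma)$ if $x$ is pure.
\end{lemma}
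\begin{proof}
The variable $x$ occurs neither in $H-D$ nor in $D'$. So the solutions of $H$ with $\ell^*$ true have total probability $p(\ell^*)Z(H-D)$, and those with $\ell^*$ false have total probability $p(\neg\ell^*)\sigma Z(H-D)$. Hence
\[
\Prob_H(\ell^*\text{ is true})=\frac{p(\ell^*)}{p(\ell^*)+p(\neg\ell^*)\sigma}.
\]
Substitute $\ell^*=\neg\ell$ in the mixed case and $\ell^*=\ell$ in the pure case.
\end{proof}

\subsection{The computation tree}

The nodes of the computation tree are live instances, and we denote its root by $\rho$. A node $v=(H,C)$ has up to two children.
\begin{itemize}
\item The \emph{next child} $\nxt=(H|\neg\ell,C')$ is present if $(H|\neg\ell)\wedge C'$ is satisfiable.
\item The \emph{down child} $\dwn=(H-D,D')$ is present if $x$ occurs in $H$ and $(H-D)\wedge D'$ is satisfiable.
\end{itemize}
Neither child contains $x$, so the tree has at most $m$ levels. A node counts as its own ancestor and descendant.

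A node with a down child is called \emph{mixed} or \emph{pure} according to the type of $x$. A node without a down child is called \emph{plain}. At a plain node $t$ is known exactly: it equals $p(\ell)$, $0$ or $1$ when $x$ is dangling, mixed or pure respectively.

Write $s_v=S(H,C)$. When $v$ is understood, we write $s$, $s'$ and $\sigma$ for the values at $v$, $\nxt$ and $\dwn$, with $s'=0$ if there is no next child. The recursion is then
\begin{equation}\label{eq:rec}
s=t+(1-t)s',\qquad
t=\begin{cases}
\text{a known constant}&\text{if $v$ is plain},\\
\mu\sigma/(1+\mu\sigma)&\text{if $v$ is mixed},\\
\mu/(\mu+\sigma)&\text{if $v$ is pure}.
\end{cases}
\end{equation}

Each step from a node to a child assigns the variable $x$. A next step sets $\ell$ to false. A down step sets $\ell^*$ to true, since $H-D=H|\ell^*$. Let $r$ be the probability of this assignment under $\Prob_H$, that is,
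\[
r(v,\nxt)\triangleq 1-t,\qquad
r(v,\dwn)\triangleq\begin{cases}1-t&\text{if $v$ is mixed},\\ t&\text{if $v$ is pure}.\end{cases}
\]
For a descendant $u$ of $a$, let $r(a,u)$ be the product of $r$ along the path from $a$ to $u$, with $r(a,a)=1$. Other functions on the edges of the tree are extended to paths in the same way. The next lemma is the reason for using cyclic orders.

\begin{lemma}\label{lem:sum}
For every node $a$ we have $\sum_u r(a,u)\le 2m$, where $u$ ranges over all descendants of $a$.
\end{lemma}
\begin{proof}
Let $a=(H,C)$, and let $A_u$ be the event that all the assignments made on the path from $a$ to $u$ hold. By the chain rule, $r(a,u)=\Prob_H(A_u)$. The head of $u$ is one of the at most $2m$ occurrences of literals in $H\wedge C$. It therefore suffices to show that the events $A_u$ are disjoint for distinct nodes $u$ whose heads are the same occurrence. We do this by recovering $u$ from its head and any assignment $\omega\in A_u$.

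The down steps cut the path from $a$ to $u$ into stretches, which process distinct clauses $D_0=C,D_1,\dots,D_k$ of $H\wedge C$. Let $o_i\in D_i$ be the head of the last node in stretch $i$, so that $o_k$ is the head of $u$. For $i\ge1$, let $e_i\in D_i$ be the occurrence through which $D_i$ was entered. Then $e_i\ne o_i$, and $o_{i-1}$ and $e_i$ are the two occurrences of one variable.

Under $\omega$, the literal $e_i$ is true. Consider a literal of $D_i$ strictly after $e_i$ and strictly before $o_i$ in the cyclic order. Either it was deleted before $D_i$ was entered, which happens only when it is set to false, or it was set to false by a next step in stretch $i$. So it is false under $\omega$. Consequently $e_i$ is the first true literal that we meet when we scan $D_i$ backwards, starting just before $o_i$.

Given $o_i$, we can tell whether $i=0$, since this holds exactly when $o_i$ lies in $C$. If not, then $\omega$ and $o_i$ determine $e_i$, and hence $o_{i-1}$. Thus $\omega$ and the head of $u$ determine the sequence $o_0,\dots,o_k$. This sequence determines the path.
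\end{proof}

\section{Estimating Marginal Probability}

The algorithm maintains a \emph{partial tree}, whose nodes are either \emph{open} or \emph{expanded}. Initially it consists of the root, which is open. Expanding an open node adds its children, if any, as open nodes.

A partial tree defines estimates $\hat s_v$. We put $\hat s_v=1$ at open nodes and apply~\eqref{eq:rec} at expanded nodes, writing $\hat t,\hat s',\hat\sigma$ for the estimated quantities. All the $\hat s_v$ lie in $[0,1]$, and Lemma~\ref{lem:lower} below shows that they are positive. At an expanded pure node, $\mu/(\mu+1)=p(\ell)\ge c$ by~\eqref{eq:c}, so
\begin{equation}\label{eq:pure}
t,\hat t\in[c,1].
\end{equation}

At an expanded node $v$, define the \emph{flow} to its children by
\begin{equation}\label{eq:flow}
\theta(v,\nxt)\triangleq\frac{\hat s'}{\hat s},\qquad
\theta(v,\dwn)\triangleq\frac{\hat t\,(1-\hat s')}{\hat s}.
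\end{equation}
Since $\hat s=\hat s'+\hat t(1-\hat s')$, the flows out of $v$ sum to at most $1$. The \emph{priority} $\pi$ of an edge equals its flow, except that at a pure node we put
\[
\pi(v,\dwn)\triangleq\frac{c\,(1-\hat s')}{\hat s}=\frac{c}{\hat t}\,\theta(v,\dwn).
\]
Thus $\pi\le\theta\le1$ on every edge.

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A live instance $\rho=(H,C)$; a threshold $\delta\in(0,1)$}
\Output{An estimate of $S(H,C)$}
start with the partial tree consisting of the open node $\rho$\;
\While{some open node $u$ has $\pi(\rho,u)>\delta$}{
  expand an open node $u$ with the largest $\pi(\rho,u)$\;
  update the estimates and the priorities\;
}
\Return{$\hat s_\rho$}\;
\caption{Estimate $S(H,C)$}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg} expands at most $20m^2/(c\delta)$ nodes, and it can be implemented with $O(m^3/(c\delta))$ arithmetic operations.
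\end{theorem}

Fewer than $1/\delta$ open nodes are eligible at any one time, but an expansion may redirect the flow to another part of the tree. To bound the total work, we compare the priorities with a flow that does not change. It is used only in the analysis.

Define $\lo s_v$ on the whole computation tree by the recursion~\eqref{eq:rec}, except that $\lo t\triangleq c$ at every pure node. Define $\lo\theta$ by~\eqref{eq:flow}, with $\lo s,\lo s',\lo t$ in place of $\hat s,\hat s',\hat t$.

\begin{lemma}\label{lem:lower}
Every node $a$ of the computation tree has $\lo s_a\ge cs_a>0$. If $a$ belongs to a partial tree, then $\hat s_a\ge\lo s_a$ and
\[
\pi(\rho,a)\le\lo\theta(\rho,a)\,\frac{\hat s_a}{\lo s_a}.
\]
\end{lemma}
\begin{proof}
The functions $t+s'-ts'$ and $\mu\sigma/(1+\mu\sigma)$ are nondecreasing in $t,s',\sigma\in[0,1]$. We prove the first two claims by induction from the leaves.

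We have $\lo t\ge ct$ at every node. This is clear at plain and pure nodes, and at a mixed node $\lo\sigma\ge c\sigma$ gives $\lo t\ge c\mu\sigma/(1+c\mu\sigma)\ge ct$. Hence $\lo s\ge ct+cs'-c^2ts'\ge cs$.

At an open node, $\hat s=1\ge\lo s$. At an expanded node $\hat t\ge\lo t$: there is equality if it is plain, we use monotonicity if it is mixed, and we use~\eqref{eq:pure} if it is pure. Hence $\hat s\ge\lo s$.

For the last claim, we check that every edge $(v,w)$ of the partial tree satisfies
\[
\pi(v,w)\,\frac{\hat s_v}{\hat s_w}\le\lo\theta(v,w)\,\frac{\lo s_v}{\lo s_w}.
\]
For a next edge, both sides equal $1$. For the down edge of a mixed node and of a pure node, the inequality reads respectively
\[
\frac{\mu(1-\hat s')}{1+\mu\hat\sigma}\le\frac{\mu(1-\lo s')}{1+\mu\lo\sigma}
\qquad\text{and}\qquad
\frac{c(1-\hat s')}{\hat\sigma}\le\frac{c(1-\lo s')}{\lo\sigma}.
\]
Both follow from $\hat s'\ge\lo s'$ and $\hat\sigma\ge\lo\sigma$. Multiply along the path from $\rho$ to $a$, and use $\hat s_\rho\ge\lo s_\rho$.
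\end{proof}

The ratio $\hat s_a/\lo s_a$ can be exponentially large when the weights are extreme. The next lemma lets us cancel it.

\begin{lemma}\label{lem:escape}
If $u$ is a descendant of $a$ in a partial tree, then
\[
\hat s_a\,\pi(a,u)\,\bigl(1-r(a,u)\bigr)\le s_a .
\]
\end{lemma}
\begin{proof}
Fix $u$ and put $J_a=\hat s_a\pi(a,u)$, so that $J_a\le\hat s_a\le1$. We use induction on the distance from $a$ to $u$. If $a=u$, the left side is zero. Otherwise let $w$ be the child of $a$ on the path to $u$, and put $R=r(w,u)$. By induction $J_w(1-R)\le s_w$. Below, $s,s',\sigma,t$ refer to the node $a$.

{\bf Case 1}, $w$ is the next child. Then $J_a=J_w$ and $r(a,u)=(1-t)R$, so
\[
J_a\bigl(1-r(a,u)\bigr)=tJ_w+(1-t)J_w(1-R)\le t+(1-t)s'=s .
\]

{\bf Case 2}, $w$ is the down child and $a$ is mixed. Since $J_w\le\hat\sigma$,
\[
J_a=\frac{(1-\hat s')\,\mu J_w}{1+\mu\hat\sigma}\le\frac{\mu J_w}{1+\mu J_w}.
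\]
Also $r(a,u)=R/(1+\mu\sigma)$. Therefore
\[
J_a\bigl(1-r(a,u)\bigr)
\le\frac{\mu\bigl(J_w(1-R)+\mu\sigma J_w\bigr)}{(1+\mu J_w)(1+\mu\sigma)}
\le\frac{\mu\sigma}{1+\mu\sigma}=t\le s .
\]

{\bf Case 3}, $w$ is the down child and $a$ is pure. Then $J_a=c(1-\hat s')\pi(w,u)\le c\le t\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Call a node $a$ of the computation tree \emph{heavy} if $\lo\theta(\rho,a)>c\delta/2$. The values $\lo\theta(\rho,a)$ sum to at most $1$ on each level, so there are at most $2m/(c\delta)$ heavy nodes. Let $B$ consist of the root and all children of heavy nodes. This set does not depend on the partial tree, and $|B|\le5m/(c\delta)$.

Suppose that $u$ is about to be expanded, and let $a$ be an ancestor of $u$ with $r(a,u)\le\frac12$. By Lemmas~\ref{lem:lower} and~\ref{lem:escape},
\[
\delta<\pi(\rho,a)\,\pi(a,u)
\le\lo\theta(\rho,a)\,\frac{\hat s_a\pi(a,u)}{\lo s_a}
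\le\lo\theta(\rho,a)\,\frac{2s_a}{\lo s_a}
\le\frac2c\,\lo\theta(\rho,a).
\]
So $a$ is heavy. Now let $b$ be the ancestor of $u$ closest to the root with $r(b,u)>\frac12$, which exists because $r(u,u)=1$. Either $b$ is the root or its parent is heavy, so $b\in B$. By Lemma~\ref{lem:sum}, a given $b$ has at most $4m$ descendants $u$ with $r(b,u)>\frac12$. Hence at most $4m|B|\le20m^2/(c\delta)$ nodes are ever expanded.

For the implementation, store at each node $v$ its head, its estimate $\hat s_v$, and the maximum of $\pi(v,u)$ over its open descendants $u$ (zero if there are none). The last two depend only on the subtree of $v$, and are computed from the children with $O(1)$ operations. We find the node to expand by descending from the root, rebuild its instance from the assignments on this path, and find its children by Proposition~\ref{prop:sat}. Then we update its ancestors. Each of these tasks takes $O(m)$ operations.
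\end{proof}

Exact rational arithmetic suffices. If $\mu=\alpha/\beta$ with positive integers $\alpha,\beta$, then by~\eqref{eq:rec} the denominator of $\hat s$ is at most $\alpha+\beta$ times the product of the denominators at the children. So the estimates, and hence the priorities, have bit length polynomial in the input length and the size of the partial tree.

\section{Correlation Decay Property}

We now show that the error decays with the priorities of the open nodes. Put $z_v\triangleq s_v/\hat s_v$. We measure the distance of this ratio from $1$ by
\[
\psi(z)\triangleq\begin{cases}
2/c-1-z/c^2&\text{if }0\le z\le c,\\
1/z-1&\text{if }c\le z\le1,\\
z-1&\text{if }z\ge1.
\end{cases}
\]
This is $\max\{z,1/z\}-1$, continued along its tangent to the left of $c$. So $\psi$ is convex and nonnegative, $\psi(1)=0$, and $\psi\le2/c$ on $[0,1]$. Moreover $\psi(z)=\psi(1/z)$ for $z\in[c,1/c]$.

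\begin{theorem}\label{thm:decay}
For every partial tree, with set of open nodes $U$,
\[
\psi(z_\rho)\le\frac2c\Bigl(\sum_{u\in U}\pi(\rho,u)\,r(\rho,u)\Bigr)^{\gamma}.
\]
In particular, the output of Algorithm~\ref{alg} satisfies $\psi(z_\rho)\le\frac2c(2m\delta)^\gamma$.
\end{theorem}

The proof uses an elementary inequality and a bound for one step of the recursion.

\begin{proposition}\label{prop:gamma}
For $y\in[c,1]$ we have $(1-y)y^\gamma\le c^{2\gamma}$.
\end{proposition}
\begin{proof}
The function $g(q)=(1-q)\ln(1-q)-q\ln q$ vanishes at $0$ and $\frac12$. It is concave in between, because $g''(q)=\frac1{1-q}-\frac1q\le0$. So $g(c)\ge0$, which says that $\gamma(1-c)\le c$. The derivative of $(1-y)y^\gamma$ has the sign of $\gamma(1-y)-y$, and is therefore nonpositive on $[c,1]$. The value at $y=c$ is $(1-c)c^\gamma=c^{2\gamma}$.
\end{proof}

\begin{lemma}\label{lem:step}
At every expanded node $v$,
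\[
\psi(z_v)\le\sum_{w\text{ child of }v}\theta(v,w)^{1-\gamma}\bigl(\pi(v,w)\,r(v,w)\bigr)^\gamma\,\psi(z_w).
\]
\end{lemma}
\begin{proof}
Write $\theta_{\rm n},z_{\rm n}$ for the flow to the next child and the ratio there, and $\theta_{\rm d},z_{\rm d}$ for those of the down child. From~\eqref{eq:rec} we get the identity
\[
s-\hat s=(1-t)(s'-\hat s')+(1-\hat s')(t-\hat t).
\]
The first term vanishes if there is no next child, and the second if there is no down child. Terms for missing children are omitted from now on. Dividing by $\hat s$ gives
\[
z_v-1=\theta_{\rm n}(1-t)\,(z_{\rm n}-1)+\theta_{\rm d}\,(t/\hat t-1).
\]
Thus $z_v$ is a convex combination of $z_{\rm n}$, $t/\hat t$ and $1$, and
\[
\psi(z_v)\le\theta_{\rm n}(1-t)\,\psi(z_{\rm n})+\theta_{\rm d}\,\psi(t/\hat t).
\]
On the next edge $\pi=\theta$ and $1-t=r\le r^\gamma$, so the first term is bounded as required. For the second term there are two cases.

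{\bf Case 1}, $v$ is mixed. Then
\[
\frac t{\hat t}-1=\frac{\sigma-\hat\sigma}{\hat\sigma(1+\mu\sigma)}=(1-t)(z_{\rm d}-1).
\]
By convexity $\psi(t/\hat t)\le(1-t)\psi(z_{\rm d})$. Again $\pi=\theta$ and $1-t=r\le r^\gamma$ on this edge.

{\bf Case 2}, $v$ is pure. This time the reciprocal is affine in $z_{\rm d}$:
\[
\frac{\hat t}t-1=\frac{\sigma-\hat\sigma}{\mu+\hat\sigma}=(1-\hat t)(z_{\rm d}-1).
\]
By~\eqref{eq:pure} we have $t/\hat t\in[c,1/c]$, so $\psi(t/\hat t)=\psi(\hat t/t)\le(1-\hat t)\psi(z_{\rm d})$. Proposition~\ref{prop:gamma} and $t\ge c$ give $1-\hat t\le(c^2/\hat t)^\gamma\le(ct/\hat t)^\gamma$. Since $\pi r=\theta_{\rm d}\,ct/\hat t$ on this edge, we conclude that $\theta_{\rm d}(1-\hat t)\le\theta_{\rm d}^{1-\gamma}(\pi r)^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
At an open node $z_u=s_u\le1$, so $\psi(z_u)\le2/c$. Applying Lemma~\ref{lem:step} at all expanded nodes, and then H\"older's inequality, we obtain
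\begin{align*}
\psi(z_\rho)&\le\frac2c\sum_{u\in U}\theta(\rho,u)^{1-\gamma}\bigl(\pi(\rho,u)\,r(\rho,u)\bigr)^\gamma\\
&\le\frac2c\Bigl(\sum_{u\in U}\theta(\rho,u)\Bigr)^{1-\gamma}\Bigl(\sum_{u\in U}\pi(\rho,u)\,r(\rho,u)\Bigr)^\gamma .
\end{align*}
The open nodes are leaves of the partial tree, so $\sum_{u\in U}\theta(\rho,u)\le1$. This proves the first claim. When the algorithm stops, $\pi(\rho,u)\le\delta$ for all $u\in U$, and $\sum_{u\in U}r(\rho,u)\le2m$ by Lemma~\ref{lem:sum}.
\end{proof}

\section{Counting Read-Twice CNF}

It remains to pass from marginal probabilities to $Z(F)$. We add the clauses one at a time, as is done for sink-free orientations in~\cite{AFGWW25}.

\begin{proposition}\label{prop:product}
Let $F=C_1\wedge\dots\wedge C_n$ be satisfiable, and let $S_j=S(C_1\wedge\dots\wedge C_{j-1},\,C_j)$. Let $0<\epsilon<1$. If positive numbers $\hat S_j$ satisfy $\psi(S_j/\hat S_j)\le\epsilon/(2n)$ for all $j$, then
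\[
1-\epsilon\le\frac{\prod_{j=1}^n\hat S_j}{Z(F)}\le1+\epsilon .
\]
\end{proposition}
\begin{proof}
The product $\prod_jS_j$ telescopes to $Z(F)$. On $[0,c]$ we have $\psi\ge1/c-1\ge1$, so $S_j/\hat S_j>c$. By the definition of $\psi$, both $S_j/\hat S_j$ and its reciprocal are then at most $1+\epsilon/(2n)$. So the ratio in the statement lies in $[e^{-\epsilon/2},e^{\epsilon/2}]\subseteq[1-\epsilon,1+\epsilon]$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix a rational $c\in(0,\frac12]$ and let $\gamma=\ln(1-c)/\ln c$. There is a deterministic algorithm which, given a read-twice CNF formula $F$ with $n$ clauses and $m$ variables, rational probabilities satisfying~\eqref{eq:c}, and $\epsilon\in(0,1)$, outputs $\hat Z$ with
\[
(1-\epsilon)Z(F)\le\hat Z\le(1+\epsilon)Z(F).
\]
It uses
\[
O\Bigl(\frac{nm^4}{c}\Bigl(\frac{4n}{c\,\epsilon}\Bigr)^{1/\gamma}\Bigr)
\]
arithmetic operations, and its bit complexity is polynomial in the input length and $1/\epsilon$.
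\end{theorem}
\begin{proof}
If $F$ is unsatisfiable, we detect this by Proposition~\ref{prop:sat} and output $0$. Otherwise all $n$ instances in Proposition~\ref{prop:product} are live. Let
\[
\delta_0=\frac1{2m}\Bigl(\frac{c\,\epsilon}{4n}\Bigr)^{1/\gamma},
\]
and choose a power of two $\delta\in[\delta_0/4,\delta_0]$. Run Algorithm~\ref{alg} with threshold $\delta$ on each instance, and output the product of the estimates $\hat S_j$. Theorem~\ref{thm:decay} gives $\psi(S_j/\hat S_j)\le\frac2c(2m\delta_0)^\gamma=\epsilon/(2n)$, so Proposition~\ref{prop:product} applies. The running time follows from Theorem~\ref{thm:time} and the remark on bit length after its proof.
\end{proof}

We may take $c=\frac12$ and $\gamma=1$ if $p\equiv\frac12$, and also if there are no pure variables.

\begin{corollary}
Each of the following has an FPTAS that uses $O(n^2m^4/\epsilon)$ arithmetic operations:
\begin{enumerate}
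\item the number of satisfying assignments of a read-twice CNF formula with $n$ clauses and $m$ variables;
\item the probability that a multigraph with $n$ vertices and $m$ edges has no sink, when its edges are oriented independently with arbitrary given rational biases.
\end{enumerate}
\end{corollary}

For edge covers, a larger threshold and a shallow tree are enough.

\begin{proposition}
The number of edge covers of a graph with $n$ vertices and $m$ edges can be approximated deterministically within a factor $1\pm\epsilon$ using $O(m+n^2\epsilon^{-1}\log^2(2n/\epsilon))$ arithmetic operations.
\end{proposition}
\begin{proof}
We may assume that no vertex is isolated. The formula is monotone, with $p\equiv\frac12$, $c=\frac12$ and $\gamma=1$. Every node has $t,\lo t\ge\frac12$, and hence $s,\lo s\ge\frac12$. In particular, a pure node has $t=1/(1+\sigma)\le\frac23$. So $r\le\frac23$ on every edge, and the values of $r$ on the edges leaving a node sum to at most $1$.

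Put $\delta=\epsilon/(16n)$ and $h=\lceil\log_{3/2}(1/\delta)\rceil$. Run Algorithm~\ref{alg}, but consider only open nodes of depth less than $h$ for expansion. At the end, every open node has $\pi(\rho,u)\le\delta$ or $r(\rho,u)\le(2/3)^h\le\delta$. Each of $\pi(\rho,\cdot)$ and $r(\rho,\cdot)$ sums to at most $1$ over the open nodes. Theorem~\ref{thm:decay} therefore gives $\psi(z_\rho)\le8\delta=\epsilon/(2n)$, as Proposition~\ref{prop:product} requires.

By Lemma~\ref{lem:lower} we always have $\pi(\rho,u)\le2\lo\theta(\rho,u)$, so at most $2h/\delta$ nodes are expanded. An expansion takes $O(h)$ operations, as we need not rebuild the instance. We mark the $O(h)$ variables assigned and clauses removed along the path. The new heads are found by skipping marked literals in cyclic order, and the satisfiability tests only ask whether $C'$ and $D'$ are empty. The $n$ runs thus cost $O(nh^2/\delta)$ operations after the graph has been read.
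\end{proof}

\section{Open Problems}\label{sec:open}

We have given an FPTAS for all read-twice formulas and all fixed weights. The main remaining question is whether condition~\eqref{eq:c} can be dropped when the weights are part of the input. This would give an FPTAS for counting perfect matchings, by the known connection with weighted edge covers (see~\cite{LLZ14}). Indeed, let a graph with $n$ vertices and $m$ edges have $N\ge1$ perfect matchings. Let $F$ be its edge cover formula, with each edge chosen with probability $\lambda/(1+\lambda)$ for $\lambda=\epsilon2^{-m}$. The smallest edge covers are exactly the perfect matchings, so
\[
(1+\lambda)^m\lambda^{-n/2}Z(F)=\sum_{X\text{ edge cover}}\lambda^{|X|-n/2}\in[N,N+\epsilon].
\]
To our knowledge, no FPTAS for perfect matchings is known even in bipartite graphs; see~\cite{KLM26} for recent progress.

Two other questions may be more accessible.
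\begin{itemize}
\item The exponent $1/\gamma$ grows like $c^{-1}\ln(1/c)$ as $c\to0$. Is there an algorithm with running time $f(c)\cdot\mathrm{poly}(m/\epsilon)$, where the degree of the polynomial does not depend on $c$?
\item Lemma~\ref{lem:sum} takes the place of decay with distance in our analysis. Which other computation trees satisfy a bound of this kind?
\end{itemize}

\end{document}
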